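# Exact spin dynamics of the one-dimensional $t$-$J_z$ model at the transition to phase separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $T=0$ dynamic spin structure factor $S_{zz}(q,\omega)$ of the infinite $t$-$J_z$ chain is determined exactly at the transition to phase separation, $J_z/t=4$, for all wave numbers, frequencies, and band fillings. Up to an elementary factor, it is the joint probability density of total momentum and total energy in a determinantal gas of Bethe strings. Although infinitely many string branches contribute, $S_{zz}(q,\omega)$ is infinitely differentiable. At quarter filling its line shape does not depend on $q$. At every filling and every $q\neq0$ the spectrum extends down to zero frequency, where it has an essential singularity, $\ln S_{zz}\sim-c^2t/4\omega$. The coefficient $c$ is obtained explicitly as a function of wave number and filling. For arbitrary $J_z>0$ we also prove the $q\leftrightarrow\pi-q$ symmetry of the line shapes that had been observed numerically at quarter filling.

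## I. INTRODUCTION

Electrons on a chain cannot pass one another if no site may hold two of them. When their exchange interaction is of the Ising type, the sequence of their spins never changes, and all spin fluctuations originate in the motion of charges. The connection is nonlocal, since the spin found on a site depends on how many electrons have moved past it. The spin dynamics is therefore hard to determine even where the charge dynamics is simple.

The standard model for this situation is the $t$-$J_z$ chain,

$$
H=-t\sum_{l}\sum_{\nu=\uparrow,\downarrow}\left(\tilde c^\dagger_{l,\nu}\tilde c_{l+1,\nu}+{\rm H.c.}\right)+J_z\sum_l\left(S^z_lS^z_{l+1}-\tfrac14n_ln_{l+1}\right),\tag{1.1}
$$

where the $\tilde c_{l,\nu}$ are electron operators that exclude double occupancy. We set $t=1$ and denote real time by $s$. The electron density is $n=N_e/N$, with $0<n<1$, so that $n=1/2$ is quarter filling. The quantity of interest is the ground-state dynamic spin structure factor

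$$
S_{zz}(q,\omega)=\sum_m\int_{-\infty}^{\infty}ds\,e^{i\omega s-iqm}\langle S^z_{l+m}(s)S^z_l\rangle .\tag{1.2}
$$

Zhang, Karbach, Müller, and Stolze [1] studied the quarter-filled chain, which is a Luttinger liquid for $0<J_z<4$ and phase separated for $J_z>4$. At the transition they found the ground state, the static correlations, and the single-mode charge dynamics exactly. The spin dynamics at that point they reconstructed numerically from six continued-fraction coefficients of a 12-site ring. Their infrared exponent for $S_{zz}(\pi/2,\omega)$ diverges as $J_z\to4$, which leaves the low-frequency behavior at the transition open.

The phase diagram at general filling was later obtained by Batista and Ortiz [2]. Exact results on spin dynamics exist for impenetrable electrons without exchange [3,4], where the charges are free fermions, and for the inverse-square supersymmetric $t$-$J$ model [5]. We know of no exact evaluation of (1.2) for the Hamiltonian (1.1) at nonzero $J_z/t$. The closest work in method concerns the exclusion process [6,7] and a domain wall in the Heisenberg ferromagnet [8]. Our calculation starts from a determinant formula of Ref. 7.

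Section II treats properties that hold at all couplings. In Sec. III we derive the exact structure factor at the transition, Eqs. (3.8) and (3.9), and show that it is smooth. In Sec. IV we determine its infrared singularity, Eq. (4.3).

## II. ARBITRARY EXCHANGE COUPLING

### A. Bond variables

Take a ring with an even number $N_e$ of electrons. For $J_z>0$ the ground state lies in the invariant subspace in which successive electrons have opposite spins [1,2]. The operators $S^z_l$ preserve this subspace, and the exchange term acts on it as $-(J_z/2)\sum_ln_ln_{l+1}$.

As a basis we use the Fock states with creation operators ordered by site, multiplied by $-1$ if the first electron has spin down. A hop across the bond $(N,1)$ produces the fermion sign $(-1)^{N_e-1}=-1$, and it also reverses the spin of the first electron. All hopping matrix elements are then equal to $-1$. By the Perron-Frobenius theorem, the ground state in this subspace is unique and has positive components.

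Let $\sigma_l=\pm1$ be the spin direction of the first electron to the right of the bond $(l,l+1)$. This is a form of the parity string used in Ref. 1 at $J_z=0^+$. We have

$$
n_l=\tfrac12(1-\sigma_{l-1}\sigma_l),\qquad S^z_l=\tfrac14(\sigma_{l-1}-\sigma_l).\tag{2.1}
$$

A hop across $(l,l+1)$ reverses $\sigma_l$ alone, and it is allowed precisely when $\sigma_{l-1}\ne\sigma_{l+1}$. For ${\rm Re}\,\tau\ge0$ we define

$$
G_m(\tau)=\langle\sigma_me^{-\tau(H-E_0)}\sigma_0\rangle=\int_{-\pi}^{\pi}dq\int_0^\infty d\omega\,e^{iqm-\tau\omega}f(q,\omega).\tag{2.2}
$$

The spectral function $f$ is a probability distribution, even in $q$. Equation (2.1) gives

$$
\langle S^z_{l+m}(s)S^z_l\rangle=\tfrac1{16}\left[2G_m(is)-G_{m+1}(is)-G_{m-1}(is)\right],\tag{2.3}
$$

$$
S_{zz}(q,\omega)=\pi^2\sin^2(q/2)\,f(q,\omega).\tag{2.4}
$$

### B. Spin dynamics at quarter filling

The substitution $\sigma_l\to(-1)^l\sigma_l$ exchanges electrons and holes and preserves the hopping rule. For $N_e=N/2$ it also preserves $N_e$ and $\sum_ln_ln_{l+1}$. It is thus a permutation of the basis that commutes with $H$, and it leaves the positive ground state invariant.

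It follows that $G_m=(-1)^mG_m$, so $G_m$ vanishes for odd $m$ and $f$ has period $\pi$ in $q$. From (2.3) and (2.4) we obtain

$$
\langle S^z_{l+2m+1}(s)S^z_l\rangle=-\tfrac12\left[\langle S^z_{l+2m}(s)S^z_l\rangle+\langle S^z_{l+2m+2}(s)S^z_l\rangle\right],\tag{2.5}
$$

$$
(1+\cos q)\,S_{zz}(q,\omega)=(1-\cos q)\,S_{zz}(\pi-q,\omega).\tag{2.6}
$$

Reference 1 reports numerical evidence for (2.5) at $J_z=0^+$ and for the symmetry of line shapes expressed by (2.6). Both relations hold for every $J_z>0$ and every $N$ divisible by four.

## III. TRANSITION TO PHASE SEPARATION

From here on $J_z=4$, and the limit $N\to\infty$ is taken at fixed $n$. The filling enters through

$$
w=4n(1-n)=e^{-\mu},\qquad q_0=\begin{cases}0,&n\le1/2,\\ \pi,&n>1/2.\end{cases}\tag{3.1}
$$

### A. Exclusion process

At $J_z=4$ the exchange term equals $\sum_l(n_l-n_{l+1})^2-2N_e$, and the sum counts the allowed hops. Hence $E_0=-2N_e$, the ground state is uniform, and $-(H-E_0)$ generates the symmetric exclusion process with unit rates. As at any point of this kind [9], imaginary-time correlations of diagonal operators equal the stationary correlations of the classical process.

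For $m\ge0$, let $\mathcal N$ be the net number of electrons that cross the bond $(0,1)$ from right to left up to time $\tau$, plus the number on the sites $1,\dots,m$ at time $\tau$. Then $\sigma_m(\tau)\sigma_0(0)=(-1)^{\mathcal N}$.

At fixed $m$ and $\tau$ this variable depends, with probability arbitrarily close to one, on a finite segment of the chain. As $N\to\infty$ its average therefore tends to that in the infinite process with independently occupied sites. By the continuity theorem for Fourier-Laplace transforms, $f$ converges as well, and its limit is determined by the values of $G_m(\tau)$ at real $\tau>0$.

Imamura, Mallick, and Sasamoto (Theorem 1.1 of Ref. 7), extending Ref. 6, proved that the average of $e^{\kappa\mathcal N}$ is, for all complex $\kappa$,

$$
[1+n(e^\kappa-1)]^m\det\left[1+n(1-n)(e^\kappa+e^{-\kappa}-2)\,\frac{\xi^me^{\tau(\xi+1/\xi-2)}}{\xi\xi'+1-2\xi'}\right].
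$$

The kernel acts on a small circle about the origin with measure $d\xi'/2\pi i$. We put $\kappa=i\pi$ and $\xi=z/(z-1)$. Since $\xi\xi'+1-2\xi'=(z'-z+1)/[(z-1)(z'-1)]$, the result is

$$
G_m(\tau)=(1-2n)^m\,\Delta[z^me^{-\tau/z}],\qquad
\Delta[\phi]\equiv\det\left[1-\frac{\phi(z)}{\phi(z-1)}\frac{w}{z-z'-1}\right],\tag{3.2}
$$

on a small circle about $z=0$.

At $n=1/2$ only $G_0$ survives, and it coincides with the return amplitude of a ferromagnetic domain wall studied by Stéphan [8]. The integrals in (3.2) are complex and do not display the distribution of spectral weight. We now convert them into an average with positive weights.

### B. String gas

A *string* is a pair $x=(j,\lambda)$ with length $j=1,2,\dots$ and real rapidity $\lambda$. We write $z=j/2+i\lambda$ and $\int dx=\sum_j\int d\lambda$. Its momentum and energy are

$$
p=2\arctan\frac j{2\lambda},\qquad
\epsilon=\frac{j}{\lambda^2+j^2/4}=\frac4j\sin^2\frac p2=\left|\frac{dp}{d\lambda}\right|.\tag{3.3}
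$$

These are the dispersions of the bound states of $j$ magnons, listed in Sec. III D of Ref. 1. No string hypothesis is used below.

Let $D$ be multiplication by $e^{-y}$ on $L^2(0,\infty)$, and define

$$
(Ag)(x)=\sqrt{\frac{w^j}{2\pi}}\int_0^\infty dy\,e^{-zy}g(y),\qquad M=A(1-wD)^{1/2}.
$$

Parseval's theorem gives

$$
A^*A=Y\equiv\sum_{j\ge1}w^jD^j,\qquad1+Y=(1-wD)^{-1},\qquad M^*M=wD.
$$

For all $w\le1$ the operator $K=MM^*$ therefore satisfies $0\le K\le1$. Its kernel is

$$
K(x,x')=\frac{w^{(j+j')/2}}{2\pi}\left[\frac1{z+\bar z'}-\frac w{z+\bar z'+1}\right].\tag{3.4}
$$

A locally trace-class Hermitian kernel with $0\le K\le1$ defines a unique point process with correlation functions $\det[K(x_a,x_b)]$ [10]. We call this process the string gas and denote its averages by $\langle\cdots\rangle_w$. Sums over strings with Cauchy-determinant weights are familiar from the replica solution of the Kardar-Parisi-Zhang equation [11], and the string content of a domain wall in the gapped $XXZ$ chain was studied in Ref. 12.

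The density of $j$-strings per unit rapidity is

$$
\rho_j=\frac1{2\pi}\left(\frac{w^j}j-\frac{w^{j+1}}{j+1}\right),\qquad\sum_jj\rho_j=-\frac{\ln(1-w)}{2\pi}.\tag{3.5}
$$

Sums and products without an index will run over the strings of a configuration. If $\int dx\,\rho_j|u-1|<\infty$, expansion in correlation functions gives

$$
\Big\langle\prod u\Big\rangle_w=\det[1+M^*(u-1)M].\tag{3.6}
$$

Two consequences are

$$
{\rm Var}\sum g\le\int dx\,\rho_j|g|^2,\qquad
\Big\langle\prod u\Big\rangle_w\le\exp\int dx\,\rho_j(u-1)\quad(u\ge0).\tag{3.7}
$$

The total energy $E=\sum\epsilon$ has mean $2\pi\sum_j\rho_j=w$ and is thus finite. For $w<1$, the total momentum $P=\sum p$ is defined with a symmetric cutoff on $\lambda$. It converges in mean square by (3.5) and (3.7), because $p$ is odd in $\lambda$ and $\int d\lambda\,p^2$ is proportional to $j$. The gas is invariant under $\lambda\to-\lambda$.

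The kernel of $\epsilon^{1/2}M$ is pointwise continuous in $w$, and its squared Hilbert-Schmidt norm is $w$. It is therefore continuous in that norm. Consequently (3.6) is continuous at $w=1$ whenever $|u-1|\le{\rm const}\times\epsilon$.

### C. Spin dynamics

Our first main result is

$$
S_{zz}(q,\omega)=\pi^2\sin^2\frac q2\;\big\langle\delta(q-q_0-P)\,\delta(\omega-E)\big\rangle_w\qquad(n\ne1/2),\tag{3.8}
$$

where the first delta function is $2\pi$-periodic, and

$$
S_{zz}(q,\omega)=\frac\pi2\sin^2\frac q2\;\big\langle\delta(\omega-E)\big\rangle_1\qquad(n=1/2).\tag{3.9}
$$

According to (3.9), all wave numbers at quarter filling share one line shape, with mean frequency $1$. This accounts for the collapse of the spin dispersion seen in Ref. 1, and integration over $\omega/2\pi$ returns the static structure factor $(1-\cos q)/8$ found there. To first order in $n$, Eq. (3.8) reduces to the free-particle result $(\pi n/2)\,\delta(\omega-2+2\cos q)$.

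For the derivation let $w<1$, and consider first a rational function

$$
\phi(z)=\prod_i\frac{z-\alpha_i}{z+\beta_i},\qquad\alpha_i,\beta_i>0,
$$

such that no two $\beta_i$ differ by a nonzero integer. We show that

$$
\Big\langle\prod u\Big\rangle_w=\Delta[\phi],\qquad u(x)=\frac{\phi(z)}{\phi(z-j)},\tag{3.10}
$$

where the contour for $\Delta$ consists of small circles about the poles of $\phi$. A single factor gives $|u|\le1$ and $u-1=(\alpha+\beta)j/[(z+\beta)(z-j-\alpha)]$. In general, therefore,

$$
|u|\le1,\qquad|u-1|\le\epsilon\sum_i(\alpha_i+\beta_i).\tag{3.11}
$$

The argument is of the kind used for the Borodin-Okounkov identity [13]. Let $V$ be the operator on $L^2(0,\infty)$ that multiplies Laplace transforms by $\phi(z)$. Let $U$ be the adjoint of the operator that multiplies them by $1/\phi(-z)$. Both are bounded, and $UV=1$. Since $z-j=-\bar z$ for a string, we have $A^*uA=UYV$, and this holds separately for each power of $w$. The left side of (3.10) is thus $\det[(1+Y)^{-1}(1+UYV)]$.

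Put $\Pi=1-VU$. For ${\rm Re}\,v<0$ we have $Ue^{vy}=e^{vy}/\phi(v)$. If $v$ lies outside the contour, Laplace inversion then gives

$$
\Pi e^{vy}=\oint\frac{dz}{2\pi i}\,\frac{\phi(z)}{\phi(v)}\,\frac{e^{zy}}{v-z}.
$$

So $\Pi$ has finite rank, and its range consists of functions $\oint dz\,g(z)e^{zy}$. On such functions, $\Pi D^j$ acts on $g$ through the kernel $\phi(z)/[\phi(z'-j)(z'-j-z)]$. This kernel annihilates the $g$ that are analytic inside the contour, which are those representing the zero function. Traces of powers may therefore be computed from it.

The case $j=1$ yields $\det(1-wD\Pi)=\Delta[\phi]$. For every $j$ we also get

$$
{\rm tr}\,(UD^jV-D^j)=\frac1j\int\frac{d\lambda}{2\pi}(u-1)=\frac1j\oint\frac{dz}{2\pi i}\frac{\phi(z)}{\phi(z-j)}=-{\rm tr}\,D^j\Pi,\tag{3.12}
$$

where the line ${\rm Re}\,z=j/2$ has been closed to the left.

Now $(UYV)^r-UY^rV=UZV$ with the finite-rank operator $Z=Y[(1-\Pi)Y]^{r-1}-Y^r$. Its trace is

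$$
{\rm tr}\,Z(1-\Pi)={\rm tr}\left\{[Y(1-\Pi)]^r-Y^r\right\}+{\rm tr}\,Y^r\Pi .
$$

By (3.12), the last term equals $-{\rm tr}\,(UY^rV-Y^r)$. Hence

$$
{\rm tr}\left\{(UYV)^r-Y^r\right\}={\rm tr}\left\{[Y(1-\Pi)]^r-Y^r\right\}\qquad(r\ge1).
$$

For small $w$, summation of the logarithmic series gives

$$
\det[(1+Y)^{-1}(1+UYV)]=\det[(1+Y)^{-1}(1+Y-Y\Pi)]=\det(1-wD\Pi).
$$

Both ends are analytic in $|w|<1$, which proves (3.10).

To reach the function that appears in (3.2), choose

$$
\phi(z)=\left(\frac{z-\alpha}{z+\alpha}\right)^r\left(\frac{z-\alpha}{z+\Lambda}\right)^m,\qquad\alpha=\frac\tau{2r},\tag{3.13}
$$

with $\Lambda$ a large half-odd integer. For large $r$ the contour can be fixed as two circles of radius $1/5$ about $0$ and $-\Lambda$. The bounds (3.11) permit the limit $r\to\infty$ in (3.10), with the result

$$
\left\langle e^{-\tau E-imP-m\sum g_\Lambda}\right\rangle_w=\Delta\!\left[\frac{z^me^{-\tau/z}}{(z+\Lambda)^m}\right],\qquad
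g_\Lambda=\int_{-j/2}^{j/2}\frac{dv}{\Lambda+v+i\lambda}.\tag{3.14}
$$

The sum of $g_\Lambda$ is cut off symmetrically, like $P$. It remains to let $\Lambda\to\infty$.

On the left side, ${\rm Im}\,g_\Lambda$ is odd in $\lambda$, while ${\rm Re}\,g_\Lambda$ is nonnegative with integral $\pi\min(j,2\Lambda)$. By Parseval's theorem, $\int d\lambda\,|g_\Lambda|^2$ is at most a constant times $j$, uniformly in $\Lambda$, and it tends to zero at fixed $j$. Equations (3.5) and (3.7) then show that $\sum g_\Lambda\to-\frac12\ln(1-w)$ in mean square. The exponential has modulus at most one, so the left side tends to $(1-w)^{m/2}\langle e^{-\tau E-imP}\rangle_w$.

On the right side, the part of the kernel that couples the two circles is $O(1/\Lambda)$, so the determinant factorizes in the limit. The circle about $0$ gives $\Delta[z^me^{-\tau/z}]$. On the other circle, with $z=v-\Lambda$, the kernel tends to $(1-1/v)^m/(v-v'-1)$. It annihilates analytic functions, and modulo these its range is spanned by $v^{-1},\dots,v^{-m}$. It maps $v^{-k}$ to $v^{-k}(1-1/v)^{m-k}$, a triangular action with unit diagonal. This circle therefore contributes $(1-w)^m$.

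Since $(1-w)^{1/2}=|1-2n|$, comparison with (3.2) and reflection symmetry yield

$$
G_m(\tau)=\left\langle e^{im(P+q_0)-\tau E}\right\rangle_w\qquad(n\ne1/2).\tag{3.15}
$$

At $n=1/2$, Eq. (3.2) and the continuity noted in Sec. III B give $G_m(\tau)=\delta_{m,0}\langle e^{-\tau E}\rangle_1$. Together with (2.2) and (2.4), this proves (3.8) and (3.9).

### D. Long-time decay and smoothness

Each branch (3.3) has a band edge at $\omega=4/j$, but none of these edges produces a divergence or a cusp. The reason is the bound

$$
|G_m(is)|\le C\exp\left[-\kappa\left(|m|+|s|^{1/2}\right)\right],\tag{3.16}
$$

with positive constants $C$ and $\kappa$ depending only on $n$. By (2.3), the spin correlation function obeys a bound of the same form.

To prove (3.16), let $u=e^{i(mp-s\epsilon)}$ in a finite symmetric rapidity window and $u=1$ outside it. Put $T=M^*(u-1)M$. Then $|\det(1+T)|^2\le\exp{\rm tr}\,(T+T^*+T^*T)$. The relation $2\,{\rm Re}\,(u-1)=-|u-1|^2$ and the Cauchy-Schwarz inequality give

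$$
{\rm tr}\,(T+T^*+T^*T)\le-\int dx\,|u-1|^2\,(K-K^2)(x,x).
$$

Here $(K-K^2)(x,x)=(w^j/2\pi)\int_0^\infty dy\,e^{-jy}(1-we^{-y})^2$, which is at least $w/6\pi$ for $j=1$. Keeping only $j=1$ and removing the window, we obtain

$$
|G_m(is)|^2\le\exp\left[-\frac w{6\pi}\int_{-\pi}^{\pi}dp\,\frac{|e^{imp-is(2-2\cos p)}-1|^2}{2-2\cos p}\right].
$$

At $w=1$ this argument is needed only for $m=0$.

Suppose $d=|m|+|s|^{1/2}\ge1$. Restrict the integral to $0<|p|<1/d$, with the sign of $p$ chosen so that the two terms in the phase add. The phase is then at most one in modulus, and the integrand is at least a constant times $m^2+s^2p^2$. The integral is therefore at least a constant times $d$, which proves (3.16).

Fourier inversion now shows that $f(q,\omega)$ is an ordinary function with bounded derivatives of all orders, for all real $q$ and $\omega$.

## IV. INFRARED SINGULARITY

With ${\rm Li}_a(x)=\sum_{j\ge1}x^j/j^a$, define for $|h|\le\sqrt\mu$

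$$
c_0(h)=\frac{{\rm Li}_{3/2}(we^{h^2})}{\sqrt\pi},\qquad Q(h)=\frac1{\sqrt\pi}\int_0^hdv\,{\rm Li}_{1/2}(we^{v^2}),\tag{4.1}
$$

and let

$$
c(k)=\min_{|h|\le\sqrt\mu}\left\{c_0(h)+4\sqrt\mu\,\left|\sin\frac{k-Q(h)}2\right|\right\}.\tag{4.2}
$$

The function $c$ is positive, continuous, even, and $2\pi$-periodic. Our second main result is that, for every $0<n<1$ and every $q\not\equiv0$ (mod $2\pi$),

$$
\lim_{\omega\to0^+}\omega\ln S_{zz}(q,\omega)=-\tfrac14\,c(q-q_0)^2.\tag{4.3}
$$

In particular, the spin spectrum has no threshold at any of these wave numbers. At quarter filling $\mu=0$, and with the hopping amplitude restored we have

$$
\ln S_{zz}(q,\omega)\sim-\frac{\zeta(3/2)^2}{4\pi}\,\frac t\omega .\tag{4.4}
$$

The subexponential prefactor is not determined here.

For $\mu>0$ the minimum in (4.2) can be located explicitly. We have $c_0'=2hQ'$ and $0<Q'<(\mu-h^2)^{-1/2}$, the latter because ${\rm Li}_{1/2}(e^{-a})<\sqrt{\pi/a}$. Hence $k_c\equiv Q(\sqrt\mu)<\pi/2$, and $\Theta(h)=Q(h)+2\arccos(h/\sqrt\mu)$ is strictly decreasing, with $\Theta(0)=\pi$ and $\Theta(\sqrt\mu)=k_c$. For $0\le k\le\pi$, the $h$ derivative of the expression in braces is positive where $Q(h)>k$. Where $Q(h)<k$, it has the sign of $k-\Theta(h)$. Thus

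$$
\begin{aligned}
&k=Q(h),&&c=c_0(h)&&(0\le k\le k_c),\\
&k=\Theta(h),&&c=c_0(h)+4\sqrt{\mu-h^2}&&(k_c\le k\le\pi).
\end{aligned}\tag{4.5}
$$

The coefficient rises from ${\rm Li}_{3/2}(w)/\sqrt\pi$ at $k=0$ to that value plus $4\sqrt\mu$ at $k=\pi$. At $k_c$ it equals $\zeta(3/2)/\sqrt\pi$, whatever the filling.

The value $c(0)$ agrees with the known decay of $G_0(\tau)$ in imaginary time [6-8]. That decay constrains only the spectral weight integrated over $q$ and over an interval of $\omega$, whereas (4.3) holds pointwise in both variables. The second line of (4.5) arises from a single string of length proportional to $1/\omega$, a macroscopic string of the type discussed by Sutherland [14]. Similar solitonic branches occur in weak-noise theories of growth and exclusion processes [15].

We prove (4.3) by matching upper and lower bounds on $f(q_0+k,\omega)$.

### A. Generating function

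Let $w<1$ and $0<h_0<\sqrt\mu$. Choose $\delta>0$ so small that $\gamma\equiv[h_0\delta/(2\sin\frac\delta2)]^2<\mu$. The strings with $|p|>\delta$ are finite in number, by (3.5). We separate them by writing

$$
P'=P-\sum_{|p|>\delta}p,\qquad R=\sum_{|p|>\delta}2\left|\sin\frac p2\right|.
$$

For $|h|,|h'|\le h_0$ we claim that

$$
\lim_{L\to\infty}\frac1L\ln\left\langle e^{-L^2E+2L(hP'+h'R)}\right\rangle_w=-F(h),\qquad F\equiv c_0-2hQ.\tag{4.6}
$$

Note that $F'=-2Q$, so $F$ is concave.

The exponent in (4.6) is a sum $\sum g$ over strings. With $\tilde p=2|\sin(p/2)|$, each term satisfies

$$
g\le-L^2\tilde p^2/j+2L\sqrt\gamma\,\tilde p\le\gamma j .
$$

At fixed $j$ and $\lambda/L\to\xi\ne0$ we have $g\to j\psi(\xi)$, where $\psi=2h/\xi-1/\xi^2$. Split the exponent into $W_<+W_>$, according to whether $|\lambda|\le XL$ or $|\lambda|>XL$.

By (3.6), $\langle e^{W_<}\rangle_w=\det(1+T)$ with a Hermitian operator $T=\sum_jT_j\ge-w$. The contribution $T_j$ of the $j$-strings has norm at most $(we^\gamma)^j$ and trace norm at most $XL(we^\gamma)^j$.

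The trace of $T_{j_1}\cdots T_{j_r}$ is an integral of $r$ bounded factors $e^g-1$, restricted to $|\lambda|\le XL$, against a cyclic product of kernels (3.4). These kernels depend only on rapidity differences and decay as $1/|\lambda-\lambda'|$. By Young's inequality, their cyclic product is absolutely integrable over the $r-1$ relative rapidities. We set $\lambda_1=L\xi$ and apply dominated convergence and Parseval's theorem. The norm bounds justify the summation over lengths, and we find

$$
\frac1L{\rm tr}\,T^r\to\int_{-X}^X\frac{d\xi}{2\pi}\int_0^\infty dy\left[\frac{1-we^{-y}}{1-we^{\psi-y}}-1\right]^r .
$$

The spectrum of $T$ stays in a compact subset of $(-1,\infty)$, and its trace norm is $O(L)$. Uniform polynomial approximation of $\ln(1+x)/x$ therefore gives

$$
\frac1L\ln\langle e^{W_<}\rangle_w\to\int_{-X}^X\frac{d\xi}{2\pi}\left[{\rm Li}_2(we^\psi)-{\rm Li}_2(w)\right].
$$

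For $X\to\infty$ the substitution $v=1/\xi$ turns this into

$$
\sum_j\frac{w^j}{j^2}\int_{-\infty}^\infty\frac{dv}{2\pi v^2}\left[e^{-jv^2}\cosh(2jhv)-1\right].
$$

This is an even function of $h$ with value $-c_0(0)$ at $h=0$ and second derivative $2Q'$. It thus equals $-F(h)$. The same calculation for $\beta W_<$, with $\beta$ near one, gives $-\sqrt\beta F(\sqrt\beta h)$.

For $|\lambda|>XL$ and $X,L\ge1$, the bounds $|p|\le j/|\lambda|$ and $\epsilon\le j/\lambda^2$ imply $|g|\le CjL/|\lambda|$. The part of $g$ that is even in $\lambda$ is at most $Cj^2L^2/\lambda^2$ in modulus. We insert $e^{\nu g}-1\le\nu g+\nu^2g^2e^{|\nu g|}$ into (3.7), with a symmetric cutoff that is then removed by Fatou's lemma. For every real $\nu$ and all sufficiently large $X$, the result is

$$
\ln\langle e^{\nu W_>}\rangle_w\le C_\nu L/X .
$$

For $1/\beta+1/\beta'=1$ with $\beta>1$, Hölder's inequality gives

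$$
\begin{aligned}
\langle e^{W_<+W_>}\rangle_w&\le\langle e^{\beta W_<}\rangle_w^{1/\beta}\,\langle e^{\beta'W_>}\rangle_w^{1/\beta'},\\
\langle e^{W_</\beta}\rangle_w&\le\langle e^{W_<+W_>}\rangle_w^{1/\beta}\,\langle e^{-\beta'W_>/\beta}\rangle_w^{1/\beta'} .
\end{aligned}
$$

The limits $L\to\infty$, $X\to\infty$, $\beta\to1$, taken in this order, prove (4.6).

The case $w=1$ follows by comparison. For $m=0$ the function (3.13) satisfies $1/\phi(-z)=\phi(z)$, so $U=V^*$ and $\Pi$ is an orthogonal projection. Then $\det(1-w\Pi D\Pi)$ decreases with $w$. By Jensen's inequality, its logarithm is at least ${\rm tr}\,\Pi\ln(1-wD)$, which is evaluated by (3.12). Letting $r\to\infty$ and using $\epsilon\le j/\lambda^2$, we get

$$
\ln\langle e^{-L^2E}\rangle_w\ge-\sum_j\frac{w^j}{j^2}\int\frac{d\lambda}{2\pi}\left(1-e^{-jL^2/\lambda^2}\right)=-\frac{L\,{\rm Li}_{3/2}(w)}{\sqrt\pi}.
$$

This bound extends to $w=1$ by continuity. Monotonicity in $w$ and (4.6) supply the opposite bound, so

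$$
\lim_{L\to\infty}\frac1L\ln\langle e^{-L^2E}\rangle_1=-\frac{\zeta(3/2)}{\sqrt\pi}.\tag{4.7}
$$

### B. Upper bound

Let $w<1$. For a given configuration, let $h_*$ maximize $F(h)+2hP'$ over $|h|\le h_0$. Either $P'=Q(h_*)$, or $h_*=\pm h_0$ with the sign of $P'-Q(h_*)$. The function $2|\sin(p/2)|$ is subadditive and at most $|p|$. Therefore

$$
F(h_*)+2h_*P'+2h_0R=c_0(h_*)+2h_0\big(|P'-Q(h_*)|+R\big)\ge\frac{h_0}{\sqrt\mu}\,c(P).
$$

With an arbitrarily small error, uniform in the configuration, $h_*$ can be replaced by a point of a fixed finite grid containing $\pm h_0$. We apply (4.6) with $h'=h_0$ at each grid point, sum over the grid, and let $h_0\to\sqrt\mu$. This gives

$$
\left\langle e^{-L^2E+Lc(P)}\right\rangle_w\le e^{o(L)}.\tag{4.8}
$$

For $w=1$, where $c$ is constant, the corresponding statement is contained in (4.7).

Now put $L=c(k)/2\omega$. By (4.8) and the continuity of $c$, the integral of $f$ over the square of side $\omega^2$ centered at $(q_0+k,\omega)$ is at most

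$$
I=\exp\left[-c(k)^2/4\omega+o(1/\omega)\right].
$$

To obtain a pointwise bound, approximate $f$ on a concentric square of side $d\le\omega^2$ by its Taylor polynomial of degree $r-1$. The error is $O(d^r)$ by Sec. III D. Since all norms on polynomials of fixed degree are equivalent,

$$
f(q_0+k,\omega)\le C_r\left(d^{-2}I+d^r\right).
$$

For small $\omega$ we may take $d=I^{1/(r+2)}$. As $r$ is arbitrary,

$$
\limsup_{\omega\to0^+}\,\omega\ln f(q_0+k,\omega)\le-c(k)^2/4.\tag{4.9}
$$

### C. Insertion of strings

The lower bound requires the statistical weight for adding a string to a configuration $\Xi$, known as the conditional intensity [16]. For nonnegative test functions $\Psi$ we show that

$$
\Big\langle\sum_{x\in\Xi}\Psi(x,\Xi\setminus x)\Big\rangle_w=\int dx\,\frac{w^j}{2\pi j}\Big\langle\Psi(x,\Xi)\prod_{x'\in\Xi}\theta(x,x')\Big\rangle_w,\tag{4.10}
$$

where

$$
\theta(x,x')=\left|\frac{z-z'}{z+\bar z'}\right|^2=1-\frac{jj'}{|z+\bar z'|^2}.
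$$

Since $|z+\bar z'|\ge j/2$, we have $|z'|\le(1+2|z|/j)\,|z+\bar z'|$. Also, $\theta\ge(j-j')^2/(j+j')^2$. These inequalities give

$$
1-\theta(x,x')\le\frac{16\,\epsilon(x')}{\epsilon(x)},\qquad\theta(x,x')\ge\frac1{9j^2}\quad\text{if }j'\ne j.\tag{4.11}
$$

To derive (4.10), let $w<1$ and let $\chi$ be the indicator function of a finite rapidity window. Consider the grand ensemble in that window with weights

$$
\det[AA^*(x_a,x_b)]=\prod_a\frac{w^{j_a}}{2\pi j_a}\prod_{a<b}\theta(x_a,x_b),
$$

where Cauchy's determinant has been used. In this ensemble (4.10) is immediate from the product form.

The average of $\prod u$ in the same ensemble is $\det[1+(1+A^*\chi A)^{-1}A^*\chi(u-1)A]$. As the window grows, $A^*\chi A\to Y$ strongly. If $|u-1|\le{\rm const}\times\epsilon$, the remaining factor converges in trace norm, and the average tends to (3.6).

Take $\Psi=g(x)\prod u$, with $g$ and $u-1$ bounded and of compact support and $0\le u\le1$. The left side of (4.10) is then the derivative of the average of $\prod(u+\nu g)$ at $\nu=0$. The right side involves the average of $\prod u\,\theta(x,\cdot)$. By (4.11), both sides survive the removal of the window, and by Sec. III B they also survive the limit $w\to1$. Such test functions determine both sides as measures, so (4.10) holds for all $w\le1$.

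Suppose now that the energy of $\Xi$ is at most $B\epsilon(x)$. Then at most $32B$ of its strings have energy above $\epsilon(x)/32$, and all others have $\theta\ge1/2$. If none of the former has length $j$, Eq. (4.11) yields

$$
\prod_{x'\in\Xi}\theta(x,x')\ge e^{-32B}(3j)^{-64B}.\tag{4.12}
$$

Apart from the factor $w^j$, such an insertion thus costs only a power of $j$.

### D. Lower bound

Let $w<1$ and $|h|<h_0<\sqrt\mu$. Rescaling $L$ in (4.6) shows that the limit becomes $-\sqrt aF(h/\sqrt a)$ when $L^2E$ is replaced by $aL^2E$, for $a$ near one. This limit is differentiable in $(a,h,h')$.

Reweight the gas by $e^{-L^2E+2LhP'}$. By the exponential Chebyshev inequality, $(LE,P',R)$ then converges in probability to the values given by the derivatives of the limit, which are $(c_0(h)/2,\,Q(h),\,0)$. Moreover, $|P-P'|\le\pi R/2$. Undoing the reweighting, we obtain for every $\eta>0$

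$$
{\rm Prob}\left\{|P-Q(h)|<\eta,\ |LE-\tfrac12c_0(h)|<\eta\right\}\ge e^{-Lc_0(h)/2-o(L)}.\tag{4.13}
$$

We add two long strings to these configurations in order to bring $(P,E)$ exactly to the desired values. Choose distinct nonzero $p_1,p_2\in(-\pi,\pi)$ with $Q(h)+p_1+p_2\equiv k$ (mod $2\pi$), and set

$$
\ell_i=\frac{2|\sin(p_i/2)|}{\sqrt\mu},\qquad\bar c=c_0(h)+2\mu(\ell_1+\ell_2),\qquad L=\frac{\bar c}{2\omega}.
$$

A string of length $\ell_iL$ and momentum $p_i$ has energy $\mu\ell_i/L$. The two strings therefore shift the center of the event in (4.13) to $(k,\omega)$.

At fixed lengths, the map from the two momenta to $(p_1+p_2,\,L\epsilon_1+L\epsilon_2)$ has the Jacobian

$$
2\sqrt\mu\left[{\rm sgn}(p_2)\cos\frac{p_2}2-{\rm sgn}(p_1)\cos\frac{p_1}2\right]\ne0 .
$$

Let $\eta$ be small and $L$ large, and take any lengths $j_i=\ell_iL+O(1)$. By the inverse function theorem, every configuration in (4.13) can be moved to any point sufficiently close to $(k,\omega)$, using momenta in fixed small neighborhoods of $p_1$ and $p_2$.

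The added strings have energies of order $1/L$, and so does the whole configuration. Thus $B$ in (4.12) is bounded, and only boundedly many lengths must be avoided. For each configuration, admissible lengths $j_1\ne j_2$ exist within a fixed distance of $\ell_1L$ and $\ell_2L$.

Apply (4.10) twice, with $\Psi$ the indicator function of the following three conditions:

1. The two selected strings have lengths and momenta in the ranges just described.
2. The remaining configuration belongs to the event in (4.13).
3. The total momentum (mod $2\pi$) and energy lie in a small rectangle $\Omega$ about $(k,\omega)$.

The left side is at most a constant times the probability of $\Omega$, because the total energy allows only boundedly many choices of the pair. By (4.12), (4.13), and $|d\lambda|=|dp|/\epsilon$, the right side is at least

$$
|\Omega|\,L^{-C}\,e^{-\mu(\ell_1+\ell_2)L}\,e^{-Lc_0(h)/2-o(L)},
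$$

with $C$ and the $o(L)$ term independent of $\Omega$. We shrink $\Omega$ to a point and use the continuity of $f$:

$$
f(q_0+k,\omega)\ge e^{-\bar cL/2-o(L)}=\exp\left[-\bar c^{\,2}/4\omega-o(1/\omega)\right].
$$

Taking $p_2$ small and $h$ close to the minimizer in (4.2) brings $\bar c$ arbitrarily close to $c(k)$.

For $w=1$ only the energy has to be adjusted. Reweighting based on (4.7) gives ${\rm Prob}\{|LE-c/2|<\eta\}\ge e^{-cL/2-o(L)}$, with $c=\zeta(3/2)/\sqrt\pi$. We insert one string of length $\ell L+O(1)$ and momentum near $\pi/2$, and put $L\omega=c/2+2/\ell$. Its energy has a nonzero derivative with respect to its momentum, and its weight is bounded below by a power of $L$. The same argument gives $f\ge e^{-cL/2-o(L)}$, and we let $\ell\to\infty$.

In both cases

$$
\liminf_{\omega\to0^+}\,\omega\ln f(q_0+k,\omega)\ge-c(k)^2/4 .
$$

Together with (4.9) and (2.4), this proves (4.3).
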